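# Sequence of inhomogeneous phases in a binary solution with an arbitrary pair interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of a binary solution is derived from the nonlocal mean-field free energy without any expansion in the concentration or its gradient. The result holds in any dimension and for any integrable pair potential with net attraction. It is proved that stratification is the equilibrium state only up to a single temperature, which does not depend on the composition, and that concentration waves can be in equilibrium only above it. The previously proposed transition from stratification to waves on cooling is therefore impossible. For one-dimensional states and an attractive power-law tail, the opposite transition is proved to be of first order.

## I. Introduction

A cooled binary solution can lose its homogeneity in two ways. It can stratify into two macroscopic uniform phases, or it can develop concentration waves with a finite period. Both behaviours are common in alloys, polymers and other mixtures [1,2], and a theory of these transitions has to predict the order in which they appear.

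Poluektov and Soroka [3] expanded the nonlocal free energy of a solution, dropped the cubic term and considered one-dimensional profiles. They concluded that on cooling the homogeneous *H*-phase passes into a stratified *K*-phase and then, by a second-order transition, into a *W*-phase with concentration waves. With the cubic term restored [4], they found this sequence only at concentration 1/2.

For the unexpanded free energy, the known rigorous results involve the Fourier transform $\hat J(\mathbf k)$ of the attraction. The Maxwell construction is exact if $\hat J$ is largest at $\mathbf k=0$ [5], and it fails if $\max\hat J>2\hat J(0)>0$ [6,7]. Between these cases the answer depends on temperature, and general bounds leave part of the phase diagram undecided [7,8]. For special kernels, continuous ordering [9] and the periodicity of minimizers [10,11] have been proved. In the Landau theory of a Lifshitz point [12] and in the mean-field ANNNI model [13], the modulated phase is found above the uniform one. In the theory of interacting domain walls, attraction between walls is a standard cause of a discontinuous transition [14].

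The purpose of this paper is to determine the arrangement of the phases for every pair potential, every composition and all temperatures. We show that the inhomogeneous states fill one dome, which is cut by a horizontal line $T=T_*$. The *K*-phase lies below the line and the *W*-phase above it. We then prove that the *K*-phase never ends in a linear instability. For the one-dimensional states and the potential of [3], the transition at $T_*$ is shown to have a latent heat.

## II. General thermodynamic relations

We consider a solution of constant total density $n$ in $d\ge1$ dimensions, with free energy per particle

$$F[c]=\Big\langle Ts(c)-\tfrac12\,c\,(J*c)\Big\rangle,\qquad s(c)=\frac{c\ln c}{\nu_1}+\frac{(1-c)\ln(1-c)}{\nu_2}. \tag{1}$$

Here $0\le c(\mathbf r)\le1$, the brackets denote the spatial average, and $J=-nV$, where $V$ is the pair potential. For $\nu_1=\nu_2=1$ this is Eq. (22) of [3]. Other positive values give the Flory–Huggins entropy.

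We assume only that $J$ is even and integrable and that $J_0=\hat J(0)>0$. Then $\hat J$ is continuous, vanishes at infinity and attains a maximum $J_m\ge J_0$.

A state is a measurable function that is periodic in each coordinate, with arbitrary periods. As in the van der Waals limit [6], the equilibrium free energy is

$$f(T,\bar c)=\inf\{F[c]:\ \langle c\rangle=\bar c\},\qquad 0<\bar c<1. \tag{2}$$

It is concave in $T$. It is convex in $\bar c$, because two states can be placed side by side in a large box at a vanishing cost per unit volume.

With $\mathcal L c=J_0c-J*c$ and Fourier coefficients $c_{\mathbf k}$, we have

$$F=\mathcal D[c]+\langle\varphi(c)\rangle,\qquad \mathcal D[c]=\tfrac12\langle c\,\mathcal Lc\rangle=\tfrac12\sum_{\mathbf k}\big(J_0-\hat J(\mathbf k)\big)|c_{\mathbf k}|^2,\qquad \varphi=Ts-\tfrac12J_0c^2. \tag{3}$$

The function $g=s''=1/(\nu_1c)+1/(\nu_2(1-c))$ is a sum of strictly log-convex functions. Hence $G=g'/g$ increases strictly, and it vanishes at the unique minimum $c_0$ of $g$.

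Below $T_c=J_0/g(c_0)$ the function $\varphi$ has a unique common tangent $\lambda_T(c)$, with slope $\mu$. It touches $\varphi$ at two points $c_-<c_0<c_+$, where $\varphi''>0$. Differentiating the tangency conditions with respect to $T$ gives

$$\dot\mu=\frac{s(c_+)-s(c_-)}{c_+-c_-},\qquad \varphi''(c_\pm)\,\dot c_\pm=\dot\mu-s'(c_\pm). \tag{4}$$

Since $s$ is strictly convex, $\dot c_+<0<\dot c_-$. The binodal temperature $T_b(\bar c)$ is defined by $c_\pm(T_b)=\bar c$, with $T_b(c_0)=T_c$.

Let $f_M$ be the convex envelope of $\varphi$. Then $f\le f_M\le\varphi$, so exactly one of three cases occurs:

- the *H*-phase, $f=\varphi$;
- the *K*-phase, $f=f_M<\varphi$;
- the *W*-phase, $f<f_M$.

Section VI justifies these names. The substitution $c\to1-c$ exchanges $\nu_1$ and $\nu_2$, so every statement about $c_+$ has a counterpart for $c_-$. Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

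## III. Spatially inhomogeneous states

For $T<T_c$ we move the coexisting concentrations to $\pm1$, as is done in [10], by putting

$$c=c_M+\Delta u,\qquad c_M=\frac{c_++c_-}2,\qquad \Delta=\frac{c_+-c_-}2,\qquad w_T(u)=\frac{\varphi(c)-\lambda_T(c)}{\Delta^2}. \tag{5}$$

The variable $u$ ranges over a compact interval $I_T$. With $h(u)=\big||u|-1\big|$, we have $w_T\ge\kappa_Th^2$ for some $\kappa_T>0$. Equation (3) becomes

$$F[c]-\lambda_T(\langle c\rangle)=\Delta^2\mathcal E_T[u],\qquad \mathcal E_T[u]=\mathcal D[u]+\langle w_T(u)\rangle. \tag{6}$$

If $\mathcal E_T\ge0$ for all states, then $f=f_M$ on $[c_-,c_+]$. Suppose instead that some state has $\mathcal E_T[u]<0$. Mixing it with the uniform state $c_+$ or $c_-$ gives, for every $\bar c\in(c_-,c_+)$,

$$f(T,\bar c)\le f_M(T,\bar c)+\theta\Delta^2\mathcal E_T[u],\qquad \theta=\min(\bar c-c_-,\ c_+-\bar c). \tag{7}$$

Hence the whole interval $(c_-,c_+)$ belongs to the *K*-phase in the first case and to the *W*-phase in the second.

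The temperature enters $\mathcal E_T$ only through $w_T$. We now follow its change at fixed $u$. Put

$$z(u)=-\partial_Tw_T(u),\qquad \xi(u)=-T(\dot c_M+\dot\Delta u).$$

By (4), $\xi$ is an increasing linear function with $\xi(-1)<0<\xi(1)$. In particular, $I_T$ expands as $T$ grows. From $w_T''=Tg(c)-J_0$ we obtain

$$z''=g(c)\,\big[\xi(u)\,G(c)-1\big],\qquad z(\pm1)=z'(\pm1)=0. \tag{8}$$

The boundary values hold because $w_T(\pm1)=w_T'(\pm1)=0$ at every temperature.

Both $\xi$ and $G$ increase strictly with $u$, and each has one zero in $(-1,1)$. Their product is nonpositive between these zeros and grows strictly as one moves away from them on either side. Thus $z''$ has at most two zeros. By Rolle's theorem it has at least two in $(-1,1)$. Its signs are therefore $+,-,+$, and $z''(\pm1)>0$.

A zero of $z$ inside $(-1,1)$ would give $z''$ a third zero, so $z>0$ there. For $|u|\ge1$, both factors in (8) are positive and grow outwards. Consequently $z\ge\kappa h^2$ on $I_T$, uniformly for $T$ in a compact part of $(0,T_c)$. Integration over temperature yields

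$$\mathcal E_T[u]\ \ge\ \mathcal E_{T'}[u]+\kappa\,(T'-T)\,\langle h(u)^2\rangle,\qquad T<T', \tag{9}$$

for every state with values in $I_T$.

Let $T_*$ be the supremum of the temperatures $T<T_c$ at which $\mathcal E_T\ge0$ for all states, with $T_*=0$ if there are none. By (9), nonnegativity holds at all $T<T_*$. If $0<T_*<T_c$, it also holds at $T_*$: apply it to $(1-t)u$, and let first $T\uparrow T_*$ and then $t\downarrow0$.

*Thus, for every potential and every composition under the binodal, the solution is in the K-phase for $T\le T_*$ and in the W-phase for $T>T_*$. Cooling never turns the K-phase into the W-phase.*

For a quartic Landau energy, (9) follows at once by scaling. The argument above extends it to the full entropy, with no symmetry between the components. It uses only that $G$ increases strictly, that $s'$ diverges at both ends, and that $\mathcal D$ is a quadratic form unchanged by adding constants. Inequality (9) therefore holds on lattices as well.

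We also need a property of states $\sigma$ that take only the values $\pm1$. For any shift $\mathbf a$,

$$[\sigma(\mathbf r+\mathbf a)-\sigma(\mathbf r)]\,[\sigma(\mathbf r)-\sigma(\mathbf r-\mathbf a)]\le0.$$

Averaging gives $\sum_{\mathbf k}\cos(\mathbf k\mathbf a)\,(1-\cos\mathbf k\mathbf a)\,|\sigma_{\mathbf k}|^2\le0$. The function $\cos x\,(1-\cos x)$ is at least $x^2/5$ for $|x|\le1$ and at least $-2$ everywhere. Taking $\mathbf a$ of length $1/\Lambda$ along each axis and adding, we find for any $\Lambda>0$

$$\sum_{k\le\Lambda}k^2|\sigma_{\mathbf k}|^2\le10d\,\Lambda^2\sum_{k>\Lambda}|\sigma_{\mathbf k}|^2. \tag{10}$$

## IV. Free energy parameters

We now locate $T_*$ in terms of the interaction. Let $\hat J(\mathbf k_0)=J_m$.

If $J_m=J_0$, then $\mathcal D\ge0$ and $T_*=T_c$, in agreement with [5]. If $J_m>J_0$, the state $u=1+\epsilon\cos\mathbf k_0\mathbf r$ has energy $\frac14[Tg(c_+)-J_m]\epsilon^2+O(\epsilon^3)$. This is negative near $T_c$, where $Tg(c_+)\to J_0$. Hence $T_*=T_c$ exactly when $J_m=J_0$.

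The function $w_T+J_0u^2/2$ is strictly convex, so $w_T<J_0(1-u^2)/2$ for $|u|<1$. If $J_m\ge2J_0$, the state $u=\cos\mathbf k_0\mathbf r$ then has $\mathcal E_T<(2J_0-J_m)/4\le0$. In this case $T_*=0$, in agreement with [7].

For a lower bound on $T_*$, suppose that $\hat J\le J_0/2$ for $k>\Lambda$ and $\hat J-J_0\le\varepsilon k^2$ for $k\le\Lambda$. Applying (10) to $\sigma=\operatorname{sign}u$ (with $\operatorname{sign}0=1$) and using $|u-\sigma|=h(u)$ gives

$$\sum_{k\le\Lambda}k^2|u_{\mathbf k}|^2\le40d\,\Lambda^2\Big(\sum_{k>\Lambda}|u_{\mathbf k}|^2+\langle h^2\rangle\Big).$$

Substitution in (6) shows that

$$T_*\ge T\qquad\text{if}\qquad 20d\,\Lambda^2\varepsilon\le\min(J_0/4,\ \kappa_T). \tag{11}$$

Consider the modified Sutherland potential used in [3]. In three dimensions it is $V=v_0$ for $r<r_0$ and $V=-v_m(r_0/r)^6$ for $r>r_0$, with $\rho=v_m/v_0>1$. With $q=kr_0$ and $\operatorname{sinc}x=\sin x/x$,

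$$\hat J=\frac{4\pi}{3}nr_0^3v_0\,[\rho\beta(q)-\alpha(q)],\qquad \alpha=3\!\int_0^1\! r^2\operatorname{sinc}(qr)\,dr,\qquad \beta=3\!\int_1^\infty\! r^{-4}\operatorname{sinc}(qr)\,dr. \tag{12}$$

Since $\alpha(0)=\beta(0)=1$, the condition $J_m=J_0$ is equivalent to

$$\rho\ge\rho_1=\sup_{q>0}\frac{1-\alpha(q)}{1-\beta(q)}. \tag{13}$$

The ratio $T_*/T_c$ is nondecreasing in $\rho$. Indeed, $w_T/J_0$ depends only on $T/T_c$, and

$$\frac{\mathcal D}{J_0}=\mathcal B+\frac{\mathcal B-\mathcal A}{\rho-1},\qquad \mathcal A=\tfrac12\sum(1-\alpha)|u_{\mathbf k}|^2,\qquad \mathcal B=\tfrac12\sum(1-\beta)|u_{\mathbf k}|^2\ge0.$$

A state of negative energy has $\mathcal B<\mathcal A$, so its energy stays negative when $\rho$ is reduced at fixed $T/T_c$.

For $\rho<\rho_1$ we have $(1-\alpha)-\rho(1-\beta)\le(\rho_1-\rho)(1-\beta)\le(\rho_1-\rho)q^2/2$. By (11), $T_*/T_c\to1$ as $\rho\uparrow\rho_1$. Therefore $\rho_0=\inf\{\rho:T_*>0\}$ is strictly smaller than $\rho_1$.

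To estimate the two thresholds we use

$$\alpha=\frac{3(\sin q-q\cos q)}{q^3},\qquad \beta=\frac3q\int_0^\infty\frac{t^4e^{-t}}{24}\,\frac{t\sin q+q\cos q}{t^2+q^2}\,dt.$$

At $q=2\pi$ we have $\alpha=-3/(4\pi^2)$, and Jensen's inequality gives $\beta\ge3/(4\pi^2+30)$. Hence $\rho_1>1.12$, and $J_m\ge2J_0$ for $\rho\le1.06$. An upper bound on the ratio in (13) follows by splitting the range of $q$.

- For $q\le\pi$, $\alpha\ge\max(\operatorname{sinc}q,\,3/\pi^2)$ and $\beta\le\max(\operatorname{sinc}q,\,1/(2\pi))$. The ratio is at most 1.
- For $\pi\le q\le3\pi/2$, $\beta\le0$ and $\alpha\ge-3/\pi^3$. The ratio is below 1.1.
- For $q\ge3\pi/2$, $|\beta|\le3/q^2<0.136$ and $|\alpha|\le3\sqrt{1+q^2}/q^3<0.139$. The ratio is below 1.32.

*Thus $1.06\le\rho_0<\rho_1$ and $1.12<\rho_1<1.32$. The Sutherland solution never stratifies for $\rho<\rho_0$. It has $0<T_*<T_c$ for $\rho_0<\rho<\rho_1$, and it has $T_*=T_c$ for $\rho\ge\rho_1$.*

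The same proof applies when only one-dimensional states are admitted. The threshold $\rho_1$ is unchanged, while $\rho_0$ and $T_*$ may differ.

## V. Phase diagram

It remains to find the boundary of the *H*-phase. Since $f$ is convex and $f\le\varphi$, the equality $f=\varphi$ holds at $\bar c$ exactly when the tangent to $\varphi$ at $\bar c$ lies below $f$. Writing $c=\bar c+y$, with no condition on $\langle y\rangle$, this means

$$T\ge T_H(\bar c)=\sup_{y\ne0}\frac{\langle y\,(J*y)\rangle}{2\langle R_{\bar c}(y)\rangle},\qquad R_{\bar c}(y)=\int_0^y(y-t)\,g(\bar c+t)\,dt. \tag{14}$$

The bound $R_{\bar c}\ge g(c_0)y^2/2$ gives $T_H\le T_cJ_m/J_0$. Small waves with wave vector $\mathbf k_0$ show that equality holds at $\bar c=c_0$.

Next let $\bar c\ne c_0$ and $\bar c'-c_0=b(\bar c-c_0)$ with $b>1$. If $by$ is admissible at $\bar c'$, then $y$ is admissible at $\bar c$. Since $g$ grows away from $c_0$,

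$$R_{\bar c'}(by)=b^2\int_0^y(y-t)\,g\big(c_0+b(\bar c+t-c_0)\big)\,dt\ \ge\ b^2R_{\bar c}(y).$$

Hence $T_H(\bar c')\le T_H(\bar c)$, so the curve $T_H$ is a single dome with its top at $c_0$.

Under the binodal $f\le f_M<\varphi$, so $T_H\ge T_b$. At $T=T_b(\bar c)<T_c$ the tangent at $\bar c$ is the common tangent, and (14) reduces to $\mathcal E_T\ge0$. Therefore $T_H=T_b$ exactly when $T_b\le T_*$. Together with Section III, this classifies every point of the plane $(\bar c,T)$:

| Phase | Region |
|---|---|
| *H* | $T\ge T_H(\bar c)$ |
| *W* | $T_*<T<T_H(\bar c)$ |
| *K* | $T\le T_*$ and $T<T_b(\bar c)$ |

*Thus only three sequences can occur on cooling: $H\to K$ if $T_b(\bar c)\le T_*$, $H\to W\to K$ if $0<T_*<T_b(\bar c)$, and $H\to W$ if $T_*=0$.*

The Sutherland potential realizes all three. For $v_m\ge1.32\,v_0$ it has no *W*-phase at any temperature or composition.

The sequence $H\to K\to W$ of [3,4] is absent from this list. It arose because the kink solution of the truncated equation leaves the range $0\le c\le1$ and was then discarded. However, the truncated functional is bounded below by the convex envelope on $[0,1]$ of its local part. In a long sample this bound is reached by a single interface, with the profile resting on $c=0$ or $c=1$ where necessary. Every periodic wave exceeds the bound by at least its gradient energy (compare [15]).

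## VI. Thermodynamics of inhomogeneous states

We now show that the free energy criteria of Section II determine the structure of the states.

Let $T<T_*$ and $c_-<\bar c<c_+$, and take any sequence of states with $F\to f$, that is, with $\mathcal E_T\to0$. Inequality (9) with $T<T'<T_*$ gives $\langle h(u)^2\rangle\to0$. Hence $\sigma=\operatorname{sign}u$ satisfies $\limsup\mathcal D[\sigma]\le0$.

For small fixed $t>0$ the state $\sigma-t\mathcal L\sigma$ is admissible, and

$$0\le\mathcal E_T[\sigma-t\mathcal L\sigma]\le\mathcal D[\sigma]-(t-Ct^2)\,\langle(\mathcal L\sigma)^2\rangle.$$

Therefore $\langle(\mathcal L\sigma)^2\rangle\to0$. Choose $\Lambda$ so that $\hat J\le J_0/2$ for $k>\Lambda$. The right side of (10) then tends to zero, and so does the left side. Consequently $\langle[c(\mathbf r+\mathbf a)-c(\mathbf r)]^2\rangle\to0$ for every fixed $\mathbf a$.

*Thus below $T_*$ every minimizing sequence consists of macroscopic domains with concentrations $c_\pm$. Waves occupy a vanishing fraction of the volume.*

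In the *W*-phase, (3) and $\langle\varphi(c)\rangle\ge f_M(\bar c)$ give

$$\sum_{\hat J(\mathbf k)>J_0}\big(\hat J(\mathbf k)-J_0\big)|c_{\mathbf k}|^2\ \ge\ 2\,\big(f_M-F[c]\big). \tag{15}$$

Along a minimizing sequence the right side has a positive limit. The weight on the left is nonzero only for bounded $\mathbf k$ and vanishes as $\mathbf k\to0$. Every such sequence therefore carries concentration waves of finite wavelength and finite intensity. These waves may coexist with a uniform phase, and we make no claim about their geometry.

## VII. Phase transition from the *H*-phase to the *K*-phase

When $T_b(\bar c)\le T_*$, the solution stratifies at the binodal, and $f=f_M$ at all lower temperatures. The familiar Bragg–Williams formulas are then exact for the functional (1).

For $\nu_1=\nu_2=1$ we have $T_c=J_0/4$ and $c_\pm=(1\pm m)/2$, where $m=\tanh(mT_c/T)$. The entropy and heat capacity per particle are

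$$S=-s(c_+),\qquad T\frac{dS}{dT}=\frac{m^2(1-m^2)\,T_c^2}{T\,[\,T-(1-m^2)T_c\,]}. \tag{16}$$

At the transition the entropy is continuous. The heat capacity jumps from zero to the value (16) at $m=|2\bar c-1|$, which tends to $3/2$ at the critical point.

## VIII. Phase transition between the inhomogeneous phases

Let $0<T_*<T_c$, so that $J_m>J_0$, and write $w=w_{T_*}$.

The second variation at $u=1$ requires $T_*g(c_+)\ge J_m$. Suppose that equality holds. The state $u=1+\epsilon\cos\mathbf k_0\mathbf r-\epsilon^2w'''/(4w'')$, with derivatives taken at $u=1$, then has

$$\mathcal E_{T_*}=\frac{w''w''''-2(w''')^2}{64\,w''}\,\epsilon^4+O(\epsilon^5). \tag{17}$$

The coefficient is negative if $(1/\varphi'')''>0$ at $c_+$. Let $p_1<p_2$ be the zeros of $\varphi''$ in $(0,1)$. Then $J_0/\varphi''=c(1-c)/[(c-p_1)(c-p_2)]$, and

$$\Big(\frac{J_0}{\varphi''}\Big)''=\frac{2}{p_2-p_1}\left[\frac{p_2(1-p_2)}{(c-p_2)^3}-\frac{p_1(1-p_1)}{(c-p_1)^3}\right].$$

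For $p_2<c<1$ this is positive, because $p_2>p_1$ and $(c-p_1)/(c-p_2)>(1-p_1)/(1-p_2)>1$. So (17) is negative for small $\epsilon$, which contradicts $\mathcal E_{T_*}\ge0$. We conclude that

$$T_*\,g(c_\pm)>J_m. \tag{18}$$

*Thus, in any dimension, both coexisting phases remain locally stable in an interval above $T_*$. The waves cannot appear with an infinitesimal amplitude.* More precisely, there is $\eta\in(0,1)$ such that, for $T$ near $T_*$, every state lying everywhere within $\eta$ of $1$, or everywhere within $\eta$ of $-1$, has $\mathcal E_T\ge0$.

This still allows a continuous transition through a dilute array of walls or localized defects. We exclude it for $d=1$ when

$$J(x)=A|x|^{-p}\quad\text{for }|x|\ge r_0,\qquad A>0,\quad p>3. \tag{19}$$

For profiles depending on one coordinate, the Sutherland potential has this form with $p=4$ and $A=\pi nv_mr_0^6/2$. We will show that the two ends of a long, nearly uniform interval always attract each other, whatever the profile outside it.

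**Choice of minimizers.** For $T$ slightly above $T_*$ there is a state with $\mathcal E_T<0$. Regard many of its periods as one period $\ell_T$, so that its energy per period is below $-1/(T-T_*)$. Now minimize the energy per period, $E=\ell\,\mathcal E_T[u]$, over all $\ell\le\ell_T$ and all $\ell$-periodic $u$.

The minimum is attained. After the period is rescaled to 1, the entropy term is weakly lower semicontinuous. The convolution term is jointly continuous in $\ell>0$ and in the weak topology, and $E\to0$ as $\ell\to0$. Since $s'$ diverges at 0 and 1, a minimizer satisfies

$$\mathcal Lu+w_T'(u)=0,\qquad\text{that is,}\qquad Ts'(c)=J*c+\mu. \tag{20}$$

By the second form, the minimizers are equicontinuous and $c$ stays in a fixed compact part of $(0,1)$.

Call a *gap* a maximal interval on which $|u-1|\le\eta$ or on which $|u+1|\le\eta$. Since $E<0$, a gap is shorter than the period. We claim that the gap lengths stay bounded as $T\downarrow T_*$.

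Suppose instead that minimizers $u_j=1+\phi_j$, at temperatures $T_j\downarrow T_*$, have gaps $[0,B_j]$ with $B_j\to\infty$. By symmetry we may assume that these gaps lie near $u=1$.

**Decay inside a gap.** Fix $\gamma$ with $(p+1)/2<\gamma<p-1$. We use the weighted Wiener lemma [16]: if $\int(1+|x|)^\gamma|J|\,dx<\infty$ and $b>J_m$, then $b\delta-J$ has a convolution inverse $\mathcal G$ with $\|\mathcal G\|=\int(1+|x|)^\gamma|\mathcal G|(dx)<\infty$.

By (18) it applies with $b=T_*g(c_+)=J_0+w''(1)$. Equation (20) becomes

$$\phi_j=\mathcal G*N_j,\qquad N_j=w''(1)\phi_j-w_{T_j}'(1+\phi_j).$$

Here $|N_j|\le C$ everywhere. If $\eta$ was chosen small enough and $j$ is large, then $|N_j|\le|\phi_j|/(2\|\mathcal G\|)$ in the gap.

Let $D(x)$ be the distance from $x$ to the complement of the gap, and let $M=\sup(1+D)^\gamma|\phi_j|$, which is finite. The inequality $1+D(x)\le(1+D(y))(1+|x-y|)$ gives $M\le C\|\mathcal G\|+M/2$. Hence

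$$|\phi_j(x)|\le C\,(1+D(x))^{-\gamma}. \tag{21}$$

Along a subsequence, $\phi_j(x)\to\psi_1(x)$ and $\phi_j(B_j-x)\to\psi_2(x)$ locally uniformly. Each limit $\psi$ is bounded and uniformly continuous, and it solves $\mathcal L\psi+w'(1+\psi)=0$. It also satisfies $|\psi(0)|=\eta$ and $|\psi(x)|\le C(1+x)^{-\gamma}$ for $x>0$.

**Sign of the excess concentration.** Put $Q(X)=\int_{-X}^\infty\psi\,dx$, and let $\psi_X$ equal $\psi$ on $(-X,\infty)$ and zero elsewhere. Truncate $1+\psi_X$ far to the right and repeat it with a large period. The inequality $\mathcal E_{T_*}\ge0$ then gives, in the limit,

$$\int\psi_X\,\mathcal L\psi_X\,dx+2\int_{-X}^\infty w\,dx\ge0.$$

Now integrate the equation for $\psi$ over $(-X,\infty)$, first with the factor $\psi$ and then without it. Combined with the last inequality, this yields

$$\int_{-X}^\infty(2w-\psi w')\,dx\ge-C\omega(X),\qquad \Big|\int_{-X}^\infty w'\,dx\Big|\le\omega(X),$$

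where

$$\omega(X)=\iint_{y<-X<x}|J(x-y)|\,\big(|\psi(x)|+|\psi(y)|\big)\,dx\,dy.$$

Let $u_0\in(-1,1)$ correspond to $c_0$, and put $\Gamma(u)=2w-(u-u_0)w'$. The two estimates give $\int_{-X}^\infty\Gamma(1+\psi)\,dx\ge-C\omega(X)$.

The derivative $w'''=T_*\Delta\,g'(c)$ has the sign of $u-u_0$. Hence $\Gamma''=-(u-u_0)w'''$ is negative except at $u_0$. Also $\Gamma(1)=0$ and $\Gamma'(1)=-\zeta$, where $\zeta=(1-u_0)w''(1)>0$. Therefore $\Gamma(1+\psi)\le-\zeta\psi-\kappa\psi^2$, and

$$\zeta\,Q(X)\le C\omega(X)-\kappa\int_{-X}^\infty\psi^2dx. \tag{22}$$

The function $\omega$ is bounded, since $\int|xJ|\,dx<\infty$. If $\int\psi^2dx=\infty$, then $Q(X)\to-\infty$. Otherwise uniform continuity gives $\psi(-\infty)=0$, so $\omega(X)\to0$, while $\int\psi^2dx>0$. In both cases there is $X_0>0$ such that

$$Q(X)\le-\kappa\qquad\text{for all }X\ge X_0. \tag{23}$$

**Shortening the gap.** Fix a large $R\ge\max(r_0,X_0)$. First set $\phi_j=0$ on $(R,B_j-R)$ in every period. Since $u_j$ is stationary, the cost in $E$ is quadratic in the part removed. By (21) it is at most $CR^{1-2\gamma}$.

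The profile now consists of identical blocks separated by intervals where $\phi_j=0$. Shorten these intervals to length $R$. The period decreases, so the new state is admissible, and only the interaction between different blocks changes.

Before the shortening, this interaction is $O(B_j^{2-p})$ per period. The block length tends to infinity, because (21) and

$$\frac1{T_j-T_*}\le-E\le C\int_{\rm period}\phi_j^2\,dx$$

force the part of the period outside the gap to grow without bound. Hence, after the shortening, only adjacent blocks contribute in the limit $j\to\infty$. Their interaction tends to $-U(R)$, where

$$U(R)=A\iint_{x,y<R}\frac{\psi_1(x)\,\psi_2(y)}{(3R-x-y)^p}\,dx\,dy=Ap(p+1)\iint_{X,Y>-R}\frac{Q_{1R}(X)\,Q_{2R}(Y)}{(3R+X+Y)^{p+2}}\,dX\,dY \tag{24}$$

and $Q_{iR}(X)=\int_{-X}^R\psi_i\,dx$.

Split $-Q_{iR}=P_i-Z_i$ into its positive and negative parts. For large $R$, (23) gives $P_i\ge\kappa$ and $Z_i=0$ on $X\ge X_0$. Since $\gamma>2$, the decay of $\psi_i$ gives $\int Z_i\,dX\le C$, uniformly in $R$.

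For $-R<X<X_0$, $R<X'<2R$ and $Y>-R$, we have $3R+X'+Y\le4(3R+X+Y)$. It follows that each of the terms $Z_1P_2$ and $P_1Z_2$ contributes to (24) at most $C/R$ times the contribution of $P_1P_2$. The term $Z_1Z_2$ is nonnegative. The square $R<X,Y<2R$ alone contributes at least $\kappa R^{-p}$. Hence $U(R)\ge\kappa R^{-p}$ for large $R$.

The total change of $E$ is therefore at most $CR^{1-2\gamma}-\kappa R^{-p}+o(1)$ as $j\to\infty$. Since $2\gamma-1>p$, it is negative for large $R$ and then large $j$. This contradicts minimality and proves that the gaps are bounded.

**The latent heat.** Every interval of a certain fixed length now contains a point where $h(u_j)>\eta$. By equicontinuity, $\langle h(u_j)^2\rangle\ge\delta_0>0$ for any sequence of our minimizers with $T_j\downarrow T_*$.

For $T$ slightly above $T_*$ and $T_j<T$, inequality (9) gives $\mathcal E_T[u_j]\le-\kappa\delta_0(T-T_j)$. We substitute this in (7) and let $j\to\infty$:

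$$f(T,\bar c)\le f_M(T,\bar c)-\theta\Delta^2\kappa\delta_0\,(T-T_*). \tag{25}$$

Below $T_*$ we have $f=f_M$, and $f_M$ is smooth in $T$ under the binodal. The entropy $S=-\partial_Tf$ therefore satisfies

$$S(T_*+0)-S(T_*-0)\ge\theta\Delta^2\kappa\delta_0>0. \tag{26}$$

*Thus, for one-dimensional states and any potential with the tail (19) and $0<T_*<T_c$, the transition between the W- and K-phases is of first order at every composition with $T_b(\bar c)>T_*$.* This covers the Sutherland potential throughout the range $\rho_0<\rho<\rho_1$.

For a uniaxial interaction with $\hat J(k_x,\mathbf k_\perp)\le\hat J(k_x,0)$, the restriction to one-dimensional states can be dropped. By (3), $\mathcal E_T[u]$ is then at least the transverse average of the one-dimensional functional, so the two problems have the same infimum.

## IX. Conclusion

The arrangement of the equilibrium phases of the nonlocal mean-field model of a binary solution has been determined for an arbitrary pair interaction with net attraction. The inhomogeneous states fill one dome. Stratification occupies the part at or below the composition-independent temperature $T_*$, and concentration waves occupy the part above it. When both phases occur, their order on cooling is the reverse of that proposed in [3,4].

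The transition between them never takes place through a linear instability. For the one-dimensional states and the potential considered in [3], it is of first order. For isotropic interactions and unrestricted states in $d\ge2$, the phase diagram and the local stability (18) are proved, but the existence of a latent heat remains open. Fluctuations beyond the mean-field functional (1) have not been considered.

## List of Notations

| Symbol | Meaning |
|---|---|
| $c,\ \bar c$ | local and average concentration |
| $J,\ J_0,\ J_m$ | attraction $-nV$, its integral, and the maximum of $\hat J$ |
| $s,\ g,\ G,\ c_0$ | minus the mixing entropy, $s''$, $g'/g$, and the minimum point of $g$ |
| $F,\ f$ | free energy functional and its equilibrium value |
| $\varphi,\ f_M$ | homogeneous free energy and its convex envelope |
| $c_\pm,\ \Delta$ | coexisting concentrations and half their difference |
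| $u,\ w_T,\ \mathcal E_T$ | reduced concentration, local energy and functional, Eqs. (5), (6) |
| $h(u)$ | distance from $u$ to $\pm1$ |
| $T_c,\ T_b$ | critical and binodal temperatures of $\varphi$ |
| $T_H,\ T_*$ | lower boundary of the *H*-phase and upper boundary of the *K*-phase |
| $\rho,\ \rho_0,\ \rho_1$ | ratio $v_m/v_0$ and its two thresholds |
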